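\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Ts}{\mathcal{T}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\YB}{\mathcal{Y}}
\newcommand{\WB}{\mathcal{W}}
\newcommand{\ZB}{\mathcal{Z}}
\newcommand{\xx}{\bm{x}}
\newcommand{\zz}{\bm{z}}
\newcommand{\vv}{\bm{v}}
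\newcommand{\ee}{\bm{e}}
\newcommand{\ts}{\bm{t}}
\newcommand{\unc}{\bm{k}}
\newcommand{\aunc}{\widetilde{\bm{k}}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\AG}{\textup{(AG$_p$)}}
\newcommand{\QG}{\textup{(QG)}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Conditionality of greedy-type bases in Tsirelson's space]{The possible degrees of conditionality of greedy-type bases in Tsirelson's space and its convexifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $0<p<\infty$ we determine, up to equivalence, all the sequences that occur as the conditionality parameters of an almost greedy basis of the $p$-convexified Tsirelson space $\Ts^{(p)}$, and we do the same for quasi-greedy bases. The answer for almost greedy bases takes three different forms, according to whether $p<1$, $p=1$ or $p>1$. Both descriptions are also valid for $\ell_p$. We show that each possible order of growth is attained by a continuum of mutually non-equivalent bases of $\Ts^{(p)}$, the only exception being bounded growth when $p\in(0,1]\cup\{2\}$, where the basis is known to be unique.
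\end{abstract}

\maketitle

\section{Introduction}\noindent
The space constructed by Tsirelson \cite{Tsi} in 1974 showed that a Banach space need not contain $c_0$ or any $\ell_p$. Its dual $\Ts$, described by Figiel and Johnson \cite{FJ}, and the convexifications $\Ts^{(p)}$ of $\Ts$ have served ever since to test which properties of $\ell_p$ survive in the absence of symmetry. For example, if $p\in(0,1]\cup\{2\}$ then $\Ts^{(p)}$ shares with $\ell_p$ the property of having a unique unconditional basis up to equivalence and permutation \cite{BCLT,CK,AL}.

Albiac and Ansorena \cite{AA} brought these spaces into greedy approximation theory. They proved that for the remaining values of $p$ the space $\Ts^{(p)}$ has a continuum of permutatively non-equivalent greedy bases, and that every $\Ts^{(p)}$ has uncountably many conditional almost greedy bases. They told the latter apart by their conditionality parameters $(\unc_m)_{m=1}^\infty$. For $p\le1$ they obtained $\unc_m\approx\eta^{1/p}(\log m)$ for any concave increasing function $\eta$, building on the corresponding result for $\ell_p$ from \cite{AAW}. For $p>1$ and $\max\{1/p,1-1/p\}\le\alpha<1$ they obtained a basis with $(\log m)^\alpha\lesssim\unc_m\lesssim(\log m)^{\alpha+\varepsilon}$ for all $\varepsilon>0$. In $\ell_p$, $p>1$, Ansorena \cite{Ans} refined the examples of Garrig\'os and Wojtaszczyk \cite{GW} and reached $\unc_m\approx(\log m)^\alpha$ for $\abs{1/2-1/p}\le\alpha<1$. Further constructions with prescribed growth appear in \cite{AADK,AABeW} and, recently, in \cite{AABB}. In the opposite direction one has the logarithmic upper bounds recalled in Theorem~\ref{thm:log} below. To the best of our knowledge, the set of all possible orders of growth had not been determined in any of these spaces, not even in $\ell_2$.

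In this paper we determine it. Let $\kappa=(\kappa_m)_{m=1}^\infty$ be a non-decreasing sequence of positive numbers. We say that $\kappa$ satisfies \AG{} if, for $m,n\in\NN$,
\[
\begin{array}{ll}
\kappa_{m^n}\lesssim n^{1/p}\kappa_m & \text{when } 0<p<1,\\[2pt]
\kappa_{mn}\lesssim \kappa_m+\log n & \text{when } p=1,\\[2pt]
\kappa_{mn}\lesssim \kappa_m+(\log n)^\alpha\ \text{ for some } \alpha\in(0,1) & \text{when } 1<p<\infty.
\end{array}
\]
We say that $\kappa$ satisfies \QG{} if there is $\alpha\in(0,1)$ such that
\[
\kappa_{mn}\lesssim n^\alpha\kappa_m\quad\text{and}\quad \kappa_m\lesssim(1+\log m)^\alpha,\qquad m,n\in\NN.
\]
Our main result, Theorem~\ref{thm:main}, says that $\Ts^{(p)}$ has an almost greedy basis with $\unc_m\approx\kappa_m$ \emph{if and only if} $\kappa$ satisfies \AG. For quasi-greedy bases the right condition is still \AG{} if $p\in(0,1]\cup\{2\}$, and it is \QG{} otherwise (Theorem~\ref{thm:QG}). The same statements hold for $\ell_p$. Moreover, every possible order of growth is attained by a continuum of essentially different bases of $\Ts^{(p)}$, unless this is ruled out by the uniqueness of unconditional basis (Theorem~\ref{thm:count}).

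In particular, for $p>1$ one can have exactly $\unc_m\approx(\log m)^\alpha$ for every $0<\alpha<1$, as well as arbitrarily slow growth. The examples from \cite{AA,AAW} turn out to exhaust the unbounded orders of growth when $p<1$, but not when $p=1$. Since the Lebesgue constants of an almost greedy basis are of the same order as its conditionality parameters (see \cite{GHO} for Banach spaces), our results also describe how efficient the greedy algorithm can be with respect to these bases.

We close the introduction by fixing the terminology, for which we follow \cite{AABW,AA}. The scalar field $\FF$ is real or complex. A \emph{basis} of a quasi-Banach space $\XX$ is a bounded family $\XB=(\xx_n)$ with dense linear span that has bounded biorthogonal functionals $(\xx_n^*)$. For $A$ finite we put $\Ind_A=\sum_{n\in A}\xx_n$ and $S_A(f)=\sum_{n\in A}\xx_n^*(f)\xx_n$. The \emph{conditionality parameters} of $\XB$ are
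\begin{align*}
\unc_m[\XB]&=\sup\{\norm{S_A}\colon \abs{A}\le m\},\\
\aunc_m[\XB]&=\sup\{\norm{S_A(f)}\colon A\text{ finite},\ f\in[\xx_1,\dots,\xx_m],\ \norm{f}\le1\}.
\end{align*}
We have $1\le\aunc_m\le\unc_m$. We set $\unc[\XB]=\sup_m\unc_m[\XB]$, which is finite exactly when $\XB$ is unconditional.

A finite set $A$ is a \emph{greedy set} of $f$ if $\abs{\xx_n^*(f)}\ge\abs{\xx_k^*(f)}$ for $n\in A$ and $k\notin A$. The basis is \emph{quasi-greedy} if $\norm{S_A(f)}\lesssim\norm{f}$ for all $f$ and all greedy sets $A$ of $f$, and it is \emph{democratic} if $\norm{\Ind_A}\lesssim\norm{\Ind_B}$ for $\abs{A}\le\abs{B}$. A basis is \emph{almost greedy} if and only if it is quasi-greedy and democratic, and \emph{greedy} if and only if it is unconditional and democratic \cite{KT,DKKT,AABW}.

We write $\XB\preceq\YB$ if some isomorphic embedding maps each vector of $\XB$ to a scalar multiple of a vector of $\YB$. Two bases are \emph{incomparable} if neither $\XB\preceq\YB$ nor $\YB\preceq\XB$. In that case no rescaling of one of them is equivalent to a permutation of a subbasis of the other. Finally, $\XX\unlhd_C\YY$ means that there are operators $S\colon\XX\to\YY$ and $T\colon\YY\to\XX$ with $TS=\mathrm{Id}_\XX$ and $\norm{S}\norm{T}\le C$.

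\section{Preparatory results}\noindent
We begin with the standard facts on quasi-greedy bases that we will use.

\begin{theorem}[see {\cite[\S\S2--4]{AABW}} and \cite{Woj}]\label{thm:qg}
Let $\XB$ be a quasi-greedy basis of a quasi-Banach space $\XX$. Then every $f\in\XX$ is the limit of its greedy sums. Moreover, for $A$ finite and nonempty, $f\in\XX$, $\abs{a_n}\le1$ and $\abs{\varepsilon_n}=1$,
\[
\Big\lVert\sum_{n\in A}a_n\xx_n\Big\rVert\lesssim\norm{\Ind_A}\approx\Big\lVert\sum_{n\in A}\varepsilon_n\xx_n\Big\rVert,
\qquad \min_{n\in A}\abs{\xx_n^*(f)}\,\norm{\Ind_A}\lesssim\norm{f}.
\]
\end{theorem}

\begin{theorem}[\cite{DKK,AAW,AAGHR}]\label{thm:log}
A quasi-greedy basis of a $q$-Banach space, $0<q\le1$, satisfies $\unc_m\lesssim(1+\log m)^{1/q}$. A quasi-greedy basis of a superreflexive Banach space satisfies $\unc_m\lesssim(1+\log m)^{\alpha}$ for some $\alpha<1$.
\end{theorem}

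From now on $0<p<\infty$ is fixed, $\LL$ denotes either $\Ts^{(p)}$ or $\ell_p$, and $(\ts_i)_{i=1}^\infty$ is the unit vector basis of $\LL$. Recall that $\norm{f}_{\Ts^{(p)}}=\norm{\abs{f}^p}_\Ts^{1/p}$. We call a function $\phi\colon\NN\to\NN$ \emph{tame} if it is dominated by the fast growing hierarchy. We only need to know that the identity and the constants are tame, and that tameness is preserved by sums, products, powers, compositions and partial sums \cite[Lemma 2.5]{AA}. In particular, every tame function lies below an increasing one.

The next theorem is taken from \cite[Theorems 2.7, 3.1 and 4.1, Propositions 4.3 and 4.9]{AA}, which in turn rely on \cite{CS}. For $\ell_p$ it is classical.

\begin{theorem}\label{thm:T}
Let $\phi$ be tame.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,widest=iii]
\item\label{T1} The lattice $\LL$ is $p$-convex with constant one and $r$-concave for every $r>p$.
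\item\label{T2} Every almost greedy basis of $\LL$, and every semi-normalized block basic sequence of $(\ts_i)$, satisfies $\norm{\Ind_A}\approx\abs{A}^{1/p}$.
\item\label{T3} The unit vector basis of $(\bigoplus_{j}\ell_p^{\phi(j)})_\LL$, in its natural order, is equivalent to $(\ts_i)_{i=1}^\infty$.
\item\label{T4} If $\phi$ is increasing, $(\ts_{\phi(i)})_{i=1}^\infty$ is equivalent to $(\ts_i)_{i=1}^\infty$.
\end{enumerate}
\end{theorem}

By \ref{T1}, $\LL$ is a $\min\{1,p\}$-Banach space, it has an equivalent uniformly convex norm if $p>1$, and it has type $2$ if $p=2$ \cite[\S1.f]{LT}. By \ref{T2} and Theorem~\ref{thm:qg}, if $a_m(f)$ denotes the $m$th largest modulus of a coefficient of $f$ relative to an almost greedy basis of $\LL$, then
\begin{equation}\label{eq:weak}
a_m(f)\lesssim m^{-1/p}\norm{f},\qquad m\in\NN,\ f\in\LL.
\end{equation}

The next two lemmas, both well known, measure how close $\Ts^{(p)}$ is to $\ell_p$.

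\begin{lemma}\label{lem:lower}
If $\phi$ is tame there is $C$ such that $\sum_k\norm{f_k}^p\le C\norm{\sum_kf_k}^p$ for all $J\in\NN$ and every family $(f_k)$ of at most $\phi(J)$ disjointly supported vectors in $[\ts_i\colon i\ge J]$.
\end{lemma}

\begin{proof}
It suffices to treat $\LL=\Ts$ and $\phi$ increasing. For $\phi(J)=J$ the estimate follows from the theorem of Casazza and Odell that the norm of $\Ts$ is equivalent to the modified Tsirelson norm \cite[Chapter V]{CS}. The isomorphism $\ts_i\mapsto\ts_{\phi(i)}$ reduces the general case to this one.
\end{proof}

\begin{lemma}\label{lem:far}
Given $h,K\in\NN$ there is $h'>h$ such that the subspace $[\ts_i\colon h\le i<h']$ of $\Ts^{(p)}$ is not $K$-isomorphic to a subspace of $\ell_p$.
\end{lemma}

\begin{proof}
Otherwise $[\ts_i\colon i\ge h]$ embeds in an ultrapower of $\ell_p$, which is an $L_p(\mu)$-space (see \cite{Sch} for $p<1$). Every infinite-dimensional closed subspace of $L_p(\mu)$ contains some $\ell_r$, by \cite{KM} if $p\ge1$ and by \cite{Bas} if $p<1$. A gliding hump argument then gives a block basic sequence in $\Ts^{(p)}$ equivalent to the unit vector basis of $\ell_r$, and $r=p$ by Theorem~\ref{thm:T}\ref{T2}. The $p$th powers of the moduli of these blocks span $\ell_1$ in $\Ts$, which is impossible.
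\end{proof}

Our constructions will also need two classical sources of complemented subspaces of $\ell_p^n$, and a conditional basis of Hilbert space.

\begin{theorem}[\cite{Pel,Ros}]\label{thm:compl}
If $1<p<\infty$ then $\ell_2^n\unlhd_C\ell_p^{2^n}$ for all $n$, where $C$ depends only on $p$. If $2<s<\infty$ and $w\in(0,1]^n$, the space $\FF^n$ with the norm $\max\{\norm{f}_s,\norm{wf}_2\}$ satisfies $\FF^n\unlhd_C\ell_s^{3^n}$, where $C$ depends only on $s$.
\end{theorem}

The second assertion is Rosenthal's theorem on the span of $n$ independent symmetric three-valued random variables.

\begin{theorem}[\cite{GW,Ans}]\label{thm:seed}
For each $0<\alpha<1$ the space $\ell_2$ has a normalized Schauder basis with $\aunc_m\approx\unc_m\approx m^\alpha$.
\end{theorem}

Indeed, rotate the trigonometric systems of $L_2(\abs{t}^{\alpha}dt)$ and $L_2(\abs{t}^{-\alpha}dt)$ as in \cite[Theorem 5.2]{AA}, where the bound $\aunc_m\gtrsim m^\alpha$ is proved. By \cite[Theorem 1.3]{Ans}, both systems are dominated by the unit vector basis of $\ell_{2/(1+\alpha)}$ and dominate that of $\ell_{2/(1-\alpha)}$. Hence so does the rotated one, and H\"older's inequality gives $\unc_m\lesssim m^\alpha$.

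\section{Tsirelson sums of finite-dimensional bases}\noindent
A \emph{$p$-family} will be a sequence $(\WB_N)_{N=1}^\infty$ of ordered bases of nonzero $\min\{1,p\}$-Banach spaces $\WW_N$ such that:
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=*]
\item\label{F1} $\dim\WW_N\le2^{N+1}$, and $\WW_N\unlhd_C\ell_p^{\phi(N)}$ for some constant $C$ and some increasing tame function $\phi$;
\item\label{F2} the norms of the basis vectors and of the biorthogonal functionals, the basis constants and the quasi-greedy constants are bounded uniformly in $N$.
\end{enumerate}
The family is \emph{democratic} if $\norm{\Ind_A}\approx\abs{A}^{1/p}$ in $\WB_N$, uniformly in $N$.

Given an increasing map $\nu\colon\NN\to\NN$, put $\VV_{\nu(N)}=\WW_N$, and $\VV_i=\{0\}$ for $i\notin\nu(\NN)$. Let
\[
\VV=\Big(\bigoplus_{i=1}^\infty\VV_i\Big)_\LL,\qquad \XX_\nu=\VV\oplus_\infty\LL.
\]
We arrange the natural basis $\XB_\nu$ of $\XX_\nu$ so that the vectors of $\WB_1,\WB_2,\dots$ fill the odd places and those of $(\ts_i)$ fill the even places.

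\begin{proposition}\label{prop:sum}
For every $p$-family and every $\nu$ we have $\XX_\nu\simeq\LL$. The sequence $\XB_\nu$ is a quasi-greedy Schauder basis, which is almost greedy if the family is democratic. Moreover,
\[
\unc_m[\XB_\nu]=\sup_N\unc_m[\WB_N],\qquad \aunc_{2^{N+3}}[\XB_\nu]\ge\unc[\WB_N].
\]
\end{proposition}

\begin{proof}
We use a variant of Pe\l czy\'nski's decomposition technique. Put $\UU_0=\{0\}$, $\UU_i=(\VV_1\oplus\dots\oplus\VV_i)_{\ell_p}$ and $\UU=(\bigoplus_{i\ge1}\UU_i)_\LL$. Since $\UU_i=\VV_i\oplus_p\UU_{i-1}$ and the shift is an isomorphic embedding of $\LL$, we have $\UU\simeq\VV\oplus\UU$. Since $\nu(N)\ge N$, \ref{F1} gives $\UU_i\unlhd_C\ell_p^{i\phi(i)}$. By Theorem~\ref{thm:T}\ref{T3}, $\LL\simeq\UU\oplus\UU'$ for some $\UU'$. Therefore
\[
\XX_\nu\simeq\VV\oplus\UU\oplus\UU'\simeq\UU\oplus\UU'\simeq\LL.
\]

Coordinate projections act on each summand separately, and a greedy set of a vector meets each summand in a greedy set of the corresponding component. This gives the formula for $\unc_m$ and shows that $\XB_\nu$ is a quasi-greedy Schauder basis. The estimate for $\aunc$ holds because $\WB_N$ lies among the first $2^{N+3}$ vectors of $\XB_\nu$.

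Suppose that the family is democratic. A sum of basis vectors of $\VV$, of which $m_N$ belong to $\WB_N$, has norm equivalent to $\lVert\sum_Nm_N^{1/p}\ts_{\nu(N)}\rVert$. As $m_N\le2^{\nu(N)+1}$, this is the norm of a sum of $\sum_Nm_N$ distinct unit vectors of $(\bigoplus_j\ell_p^{2^{j+1}})_\LL$. By parts \ref{T2} and \ref{T3} of Theorem~\ref{thm:T} it is equivalent to $(\sum_Nm_N)^{1/p}$. Hence $\XB_\nu$ is democratic.
\end{proof}

The parameters $\unc_m[\XB_\nu]$ do not depend on $\nu$. In $\Ts^{(p)}$, however, the basis itself does. Let us call a $p$-family \emph{nontrivial} if, for each $K$, only finitely many $\WW_N$ admit a $K$-isomorphic embedding into $\Ts^{(p)}$ that maps every vector of $\WB_N$ to a multiple of a unit vector. Such an embedding forces $\unc[\WB_N]\le K$, so the family is nontrivial whenever $\lim_N\unc[\WB_N]=\infty$.

\begin{proposition}\label{prop:many}
Let $\LL=\Ts^{(p)}$. For every nontrivial $p$-family there is a continuum of maps $\nu$ for which the bases $\XB_\nu$ are pairwise incomparable.
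\end{proposition}

\begin{proof}
Using Lemma~\ref{lem:far}, choose recursively $1=R_1<R_2<\cdots$ so that $I_k=[R_k,R_{k+1})\cap\NN$ splits into $2^{R_k+1}$ intervals $I$, for none of which $[\ts_{N+R_k}\colon N\in I]$ is $k$-isomorphic to a subspace of $\ell_p$. For $E\subseteq\NN$ define an increasing map $\nu_E$ by
\[
\nu_E(N)=\begin{cases}N+R_k&\text{if }N\in I_k\text{ and }k\in E,\\ N+R_{k+1}&\text{if }N\in I_k\text{ and }k\notin E.\end{cases}
\]
There is a continuum of infinite subsets of $\NN$ with pairwise finite intersections. So it suffices to show that $\XB_{\nu_E}\preceq\XB_{\nu_F}$ is impossible when $E\setminus F$ is infinite.

Assume that an embedding $U\colon\XX_{\nu_E}\to\XX_{\nu_F}$ witnesses this relation. By nontriviality, for all large $N$ there is a vector $w_N$ of $\WB_N$ that is not mapped into the summand $\LL$. Thus $U(w_N)\in\WW_{N'}$ for some $N'=N'(N)$. Pick a large $k\in E\setminus F$. Since $U$ is one-to-one and $\sum_{N<R_k}\dim\WW_N<2^{R_k+1}$, fewer than $2^{R_k+1}$ indices $N$ satisfy $N'<R_k$. Hence one of the intervals $I$ into which we split $I_k$ satisfies $N'\ge R_k$ for all $N\in I$.

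The spaces $\WW_{N'}$, $N\in I$, are at most $R_{k+1}$ in number, and in $\XX_{\nu_F}$ they occupy positions beyond $R_{k+1}$. By Lemma~\ref{lem:lower} and $p$-convexity, their span is uniformly isomorphic to their $\ell_p$-sum, which embeds uniformly in $\ell_p$ by \ref{F1}. On the other hand, $[w_N\colon N\in I]$ is isometric to $[\ts_{N+R_k}\colon N\in I]$. So the latter space embeds in $\ell_p$ with a constant independent of $k$. For $k$ large this contradicts the choice of $I$.
\end{proof}

\section{Restrictions on the conditionality parameters}\noindent
The obstructions for $p<1$ and for $p\ge1$ have different origins, so we treat the two ranges separately.

\subsection{The range $0<p<1$}
The key point is that in this range $\norm{S_A(f)}$ is controlled by $\unc_M$ whenever $A$ is at most $M$ times larger than a greedy set that has been removed from $f$.

\begin{proposition}\label{prop:nec<1}
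Let $0<p<1$. If $\XB$ is an almost greedy basis of $\LL$, then $(\unc_m[\XB])_{m=1}^\infty$ satisfies \AG.
\end{proposition}

\begin{proof}
Put $\beta=1/p-1>0$. By \eqref{eq:weak}, both $\sum_n\abs{\xx_n^*(f)}$ and $\sum_i\abs{f(i)}$ are continuous norms on $\LL$. Expanding $f$ in each of the two bases and using the triangle inequality, we see that these norms are equivalent. We write $\norm{f}_1$ for the second one. For either basis, \eqref{eq:weak} and H\"older's inequality give
\begin{align}
\norm{f-S_B(f)}_1&\lesssim\abs{B}^{-\beta}\norm{f}&&\text{if $B\ne\emptyset$ is a greedy set of $f$},\label{eq:tail}\\
\norm{S_A(f)}&\lesssim\abs{A}^{\beta}\norm{f}_1&&\text{if $A$ is finite}.\label{eq:holder}
\end{align}
Below, $S_A$ always refers to $\XB$. We claim that, for $2\le M\le m$,
\begin{equation}\label{eq:claim}
\abs{A}\le mM,\quad\norm{g}\lesssim1,\quad\norm{g}_1\lesssim m^{-\beta}\quad\Longrightarrow\quad\norm{S_A(g)}\lesssim\unc_M.
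\end{equation}

Let $J=\lceil\sqrt m\,\rceil$. Split $g=g_1+g_2+g_3$ along the unit vector basis, so that $g_1$ carries the coordinates $i<J$ and $g_2$ carries the $m^2$ largest of the other coordinates. By \eqref{eq:holder}, $\norm{g_1}\lesssim m^{-\beta/2}$. Hence, by Theorem~\ref{thm:log},
\[
\norm{S_A(g_1)}\lesssim\unc_{m^2}\,m^{-\beta/2}\lesssim1.
\]
By \eqref{eq:tail}, $\norm{g_3}_1\lesssim m^{-2\beta}$, so that $\norm{S_A(g_3)}\lesssim1$ by \eqref{eq:holder}.

The support of $g_2$ consists of at most $J^4$ integers not smaller than $J$. Therefore $\sum_i\abs{g_2(i)}^p\lesssim1$ by Lemma~\ref{lem:lower}. Let $G_i$ be a greedy set of $\ts_i$ relative to $\XB$ with $\abs{G_i}=M$, and put $h=\sum_ig_2(i)(\ts_i-S_{G_i}(\ts_i))$. By \eqref{eq:tail},
\[
\norm{h}_1\lesssim M^{-\beta}\norm{g}_1\lesssim(mM)^{-\beta},
\]
whence $\norm{S_A(h)}\lesssim1$ by \eqref{eq:holder}. Finally,
\[
\norm{S_A(g_2-h)}^p\le\sum_i\abs{g_2(i)}^p\norm{S_{A\cap G_i}(\ts_i)}^p\lesssim\unc_M^p.
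\]
This proves \eqref{eq:claim}.

Now let $M\ge2$, $\abs{A}\le M^n$ and $\norm{f}\le1$. Choose greedy sets $B_1\subseteq\dots\subseteq B_n$ of $f$ with $\abs{B_j}=M^j$. Split $A$ into $A_0=A\cap B_1$, $A_j=A\cap(B_{j+1}\setminus B_j)$ for $1\le j<n$, and $A_n=A\setminus B_n$. Then $\norm{S_{A_0}(f)}\le\unc_M$. For $j\ge1$ we have $\abs{A_j}\le M^{j+1}$ and $S_{A_j}(f)=S_{A_j}(g)$, where $g=f-S_{B_j}(f)$. By quasi-greediness and \eqref{eq:tail}, \eqref{eq:claim} applies with $m=M^j$. Adding $p$th powers gives $\unc_{M^n}^p\lesssim(n+1)\unc_M^p$.
\end{proof}

\subsection{The range $1\le p<\infty$}
The following lemma adapts to greedy sets the classical halving argument of Gurari\u{\i} and James. A similar idea underlies \cite{AAGHR}.

\begin{lemma}\label{lem:halving}
Let $\XB$ be a quasi-greedy basis of a superreflexive Banach space. There is $\alpha\in(0,1)$ such that
\[
\Big\lVert\sum_{j=1}^nS_{A_j}(f)\Big\rVert\lesssim n^\alpha\max_{1\le j\le n}\norm{S_{A_j}(f)}
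\]
whenever $A_1,\dots,A_n$ are disjoint finite sets with $\abs{\xx_k^*(f)}\ge\abs{\xx_l^*(f)}$ for all $k\in A_i$, $l\in A_j$ and $i<j$.
\end{lemma}

\begin{proof}
We may assume that the norm is uniformly convex. Let $u$ and $v$ be the sums of the vectors $S_{A_j}(f)$ over two consecutive intervals of indices $j$. The support of $u$ is a greedy set of $u-v$, so $\max\{\norm{u},\norm{v}\}\le K\norm{u-v}$ with $K$ depending only on the basis. By uniform convexity there is $\alpha\in(0,1)$, depending only on $K$ and the norm, such that $\norm{u+v}\le2^\alpha\max\{\norm{u},\norm{v}\}$. Induction gives the result when $n$ is a power of $2$, and the general case follows by adding empty sets.
\end{proof}

\begin{proposition}\label{prop:nec>1}
Let $\XB$ be a quasi-greedy basis of $\LL$. If $p>1$, then $(\unc_m[\XB])_{m=1}^\infty$ satisfies \QG. If $p\ge1$ and $\XB$ is almost greedy, it satisfies \AG.
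\end{proposition}

\begin{proof}
Let $\abs{A}\le mn$ and $\norm{f}\le1$. If $p>1$, list $A$ by decreasing size of the coefficients of $f$ and cut it into $n$ consecutive groups of cardinality at most $m$. Lemma~\ref{lem:halving} gives $\unc_{mn}\lesssim n^\alpha\unc_m$. Together with Theorem~\ref{thm:log}, this is \QG.

Suppose that $\XB$ is almost greedy. Let $r=\lceil\log_2n\rceil$ and choose greedy sets $B_0\subseteq\dots\subseteq B_r$ of $f$ with $\abs{B_j}=2^jm$. Put $A_j=A\cap(B_j\setminus B_{j-1})$ for $1\le j\le r$, and $A_{r+1}=A\setminus B_r$. For each $j$ we have $\abs{A_j}\le2^jm$ and, by \eqref{eq:weak}, $\abs{\xx_k^*(f)}\lesssim(2^jm)^{-1/p}$ on $A_j$. By Theorems~\ref{thm:qg} and \ref{thm:T}\ref{T2}, $\norm{S_{A_j}(f)}\lesssim1$. So $\norm{S_{A\setminus B_0}(f)}\lesssim r+1$ if $p=1$, while Lemma~\ref{lem:halving} gives $\norm{S_{A\setminus B_0}(f)}\lesssim(r+1)^\alpha$ if $p>1$. Since $\norm{S_{A\cap B_0}(f)}\le\unc_m$ and $\unc_m\ge1$, we obtain \AG.
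\end{proof}

\subsection{Automatic democracy}
The next result is known for $\ell_p$ \cite{Woj,DST,AAWd}, and for $\Ts^{(p)}$ when $p<1$ \cite[Corollary 4.2 and \S5]{AABe}. We supply the two missing cases.

\begin{theorem}\label{thm:dem}
If $p\in(0,1]\cup\{2\}$, every quasi-greedy basis of $\LL$ is almost greedy.
\end{theorem}

\begin{proof}
Let $\XB$ be a quasi-greedy basis of $\Ts^{(p)}$, $p\in\{1,2\}$, and let $\abs{A}=m$. The estimate $\norm{\Ind_A}\lesssim m^{1/p}$ follows from Theorem~\ref{thm:qg} and the fact that the space has type $p$. To prove the converse we may assume that $m$ is large.

Put $J=\lceil\sqrt m\,\rceil$. Let $y_n$ be the restriction of $\xx_n$ to the coordinates $i\ge J$, and set $u=(\sum_{n\in A}\abs{y_n}^2)^{1/2}$. Khintchine's inequality and Theorem~\ref{thm:qg} give
\begin{equation}\label{eq:square}
\norm{u}\lesssim\operatorname*{Ave}_{\varepsilon_n=\pm1}\Big\lVert\sum_{n\in A}\varepsilon_n\xx_n\Big\rVert\lesssim\norm{\Ind_A}.
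\end{equation}
The number $\sum_{n\in A}\xx_n^*(\xx_n-y_n)=\sum_{i<J}(S_A\ts_i)(i)$ has modulus at most $\sqrt m\,\unc_m$, which is less than $m/2$ by Theorem~\ref{thm:log}. Hence
\begin{equation}\label{eq:trace}
\sum_{n\in A}\abs{\xx_n^*(y_n)}\ge m/2.
\end{equation}

Let $p=2$. Form a random partition $(D_n)_{n\in A}$ of $\supp(u)$ by placing each $i$, independently, in $D_n$ with probability $\abs{y_n(i)}^2/u(i)^2$. The expectation of $u^2\chi_{D_n}$ is $\abs{y_n}^2$. By Jensen's inequality in $\Ts$, and Lemma~\ref{lem:lower} with $\phi(J)=J^2$,
\[
\sum_{n\in A}\norm{y_n}^2\le\mathbb{E}\sum_{n\in A}\norm{u\chi_{D_n}}^2\lesssim\norm{u}^2.
\]
The left-hand side is $\gtrsim m$ by \eqref{eq:trace} and the Cauchy--Schwarz inequality. So $\norm{\Ind_A}\gtrsim m^{1/2}$ by \eqref{eq:square}.

Let $p=1$, and put $\rho_m=\sup_{\norm{f}\le1}(\sum_{j\le m}a_j(f)^2)^{1/2}$. Let $Z$ be a $1/2$-net of the unit sphere of $\ell_2(A)$ with $\abs{Z}\le25^m$. For $z\in Z$ the functional $f_z^*=\sum_{n\in A}\overline{z_n}\,\xx_n^*$ has norm at most $\rho_m$. There is a partition $(D_z)_{z\in Z}$ of $\NN$ such that
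\[
\Big(\sum_{n\in A}\abs{\xx_n^*(\ts_i)}^2\Big)^{1/2}\le2\abs{f_z^*(\ts_i)},\qquad i\in D_z.
\]
By \eqref{eq:trace}, the Cauchy--Schwarz inequality, and Lemma~\ref{lem:lower} with $\phi(J)=25^{J^2}$,
\[
\frac m2\le2\sum_{z\in Z}\sum_{i\in D_z}u(i)\abs{f_z^*(\ts_i)}\le2\rho_m\sum_{z\in Z}\norm{u\chi_{D_z}}\lesssim\rho_m\norm{u}.
\]
Thus $\norm{\Ind_A}\gtrsim m/\rho_m$. By Theorem~\ref{thm:qg}, $a_m(f)\lesssim\rho_m\norm{f}/m$, whence $\rho_m^2\lesssim\sum_{j\le m}\rho_j^2/j^2$. Inserting the trivial bound $\rho_j^2\lesssim j$ gives $\rho_m^2\lesssim1+\log m$, and inserting this bound gives $\rho_m\lesssim1$. Hence $\norm{\Ind_A}\gtrsim m$.
\end{proof}

\section{Bases with prescribed conditionality parameters}\noindent
In this section $\kappa$ satisfies \AG{} or \QG, and we normalize it so that $\kappa_1=1$. In all cases $\kappa_{2m}\lesssim\kappa_m$. We say that a $p$-family is \emph{adapted} to $\kappa$ if
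\begin{equation}\label{eq:adapted}
\unc_{2^l}[\WB_N]\lesssim\kappa_{2^l}\quad\text{and}\quad\unc[\WB_N]\gtrsim\kappa_{2^N},\qquad l,N\in\NN.
\end{equation}
Thus $\WB_N$ has to reach the value $\kappa_{2^N}$, and must stay below $\kappa$ on the way.

\subsection{Almost greedy bases for $0<p<1$}
Here we use finite versions of the Lindenstrauss-type bases studied in \cite{DM,AAW}.

\begin{proposition}\label{prop:tree}
If $0<p<1$ and $\kappa$ satisfies \AG, there is a democratic $p$-family adapted to $\kappa$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the rooted tree with generations $0,\dots,d-1$ in which every node outside the last generation has $b\ge2$ children. Then $\abs{\Omega}\le b^d$. Denote the parent of $n$ by $n^-$, and consider the basis
\[
\xx_n=\ee_n-b^{-1/p}\sum_{k^-=n}\ee_k,\qquad n\in\Omega,
\]
of $\ell_p(\Omega)$, ordered by generations. If $f=\sum_na_n\xx_n$ then $f(n)=a_n-b^{-1/p}a_{n^-}$, where $a_{n^-}=0$ at the root. Also,
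\begin{equation}\label{eq:expand}
\ee_i=\sum_{h\ge0}b^{-h/p}\sum_{n\in\Omega(i,h)}\xx_n,
\end{equation}
where $\Omega(i,h)$ is the set of descendants of $i$ that lie $h$ generations below it. Hence $\norm{\xx_n}^p\le2$ and $\norm{\xx_n^*}\le1$. The coordinates of $\Ind_A$ on $A$ are at least $1/2$, so $2^{-p}\abs{A}\le\norm{\Ind_A}^p\le2\abs{A}$.

Let $A$ be a greedy set of $f$ or an initial segment of $\Omega$. Let $A_0$ be the set of nodes of $A$ whose parent is in $A$, put $A_1=A\setminus A_0$, and let $A_2$ be the set of nodes outside $A$ whose parent is in $A$. Then
\[
\norm{S_A(f)}^p=\sum_{n\in A_0}\abs{f(n)}^p+\sum_{n\in A_1}\abs{a_n}^p+\frac1b\sum_{n\in A_2}\abs{a_{n^-}}^p.
\]
For $n\in A_1$ we have $\abs{a_{n^-}}\le\abs{a_n}$, whence $\abs{a_n}\le2\abs{f(n)}$. Since each node has at most $b$ children,
\begin{align*}
\frac1b\sum_{n\in A_2}\abs{a_{n^-}}^p&\le\sum_{n\in A}\abs{a_n}^p-\frac1b\sum_{n\in A_0}\abs{a_{n^-}}^p\\
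&\le\sum_{n\in A_1}\abs{a_n}^p+\sum_{n\in A_0}\abs{f(n)}^p.
\end{align*}
Therefore $\norm{S_A(f)}^p\le4\norm{f}^p$, and \ref{F2} holds uniformly in $b$ and $d$.

For an arbitrary $A$ with $\abs{A}\le m$, \eqref{eq:expand} gives
\[
\norm{S_A}^p=\max_i\norm{S_A(\ee_i)}^p\le2\sum_{h=0}^{d-1}\min\{1,mb^{-h}\}\lesssim\min\{d,1+\log_bm\}.
\]
If $A$ is the union of the even generations and $i$ is the root, each of these generations contributes $1$ to $\norm{S_A(\ee_i)}^p$. So $\norm{S_A}^p\ge d/2$.

Put $g(l)=\kappa_{2^l}^p$. By \AG, $g(N)\lesssim(N/l)g(l)$ for $1\le l\le N$. In particular, $g(N)\le DN$ for some $D\ge1$. Let $\WB_N$ be the basis above with $d=\lceil g(N)/D\rceil\le N$ and $b=2^{\lfloor N/d\rfloor}$. Then $\abs{\Omega}\le2^N$, $\unc[\WB_N]^p\gtrsim d\approx g(N)$, and
\[
\unc_{2^l}[\WB_N]^p\lesssim\min\{g(N),1+lg(N)/N\}\lesssim g(l).\qedhere
\]
\end{proof}

\subsection{Almost greedy bases for $1\le p<\infty$}
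We will use a finite-dimensional form of the method of Dilworth, Kalton and Kutzarova \cite{DKK,AADK}. Two changes are important. The lattice is not required to be subsymmetric, and we estimate each projection $S_A$ in terms of the densities of $A$ in the blocks.

Fix $\alpha\in(0,1)$ if $p>1$, and $\alpha=1$ if $p=1$. Let $\ZB=(\zz_j)_{j=1}^\infty$ be a normalized Schauder basis with $\aunc_m\approx\unc_m\approx m^\alpha$. For $p>1$ we take the basis of $\ell_2$ given by Theorem~\ref{thm:seed}. For $p=1$ we take the difference basis $\zz_1=\ee_1$, $\zz_j=(\ee_j-\ee_{j-1})/2$ of $\ell_1$. In both cases $[\zz_1,\dots,\zz_d]\unlhd_C\ell_p^{2^d}$ uniformly in $d$.

Let $\sigma_1<\dots<\sigma_d$ be consecutive finite intervals with union $\Omega$. Let $\Sym$ be $\FF^\Omega$ with a lattice norm for which the unit vectors are normalized, and which is invariant under the permutations that preserve every $\sigma_j$. Put $\Lambda_j=\norm{\chi_{\sigma_j}}_\Sym$ and
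\[
\vv_j=\frac{\chi_{\sigma_j}}{\Lambda_j},\quad\vv_j^*(f)=\frac{\Lambda_j}{\abs{\sigma_j}}\sum_{i\in\sigma_j}f(i),\quad P(f)=\sum_{j=1}^d\vv_j^*(f)\vv_j,\quad Q=\mathrm{Id}-P.
\]
The projection $P$ is an average of isometries. So $\norm{P}=\norm{\vv_j^*}=1$ and $\norm{Q}\le2$. Let $\WB$ be the unit vector basis of the space $\WW$ obtained by giving $\FF^\Omega$ the norm
\[
\norm{f}_\WW=\norm{Q(f)}_\Sym+\Big\lVert\sum_{j=1}^d\vv_j^*(f)\zz_j\Big\rVert.
\]
Then
\begin{equation}\label{eq:iso}
\WW\text{ is isometric to }Q(\Sym)\oplus_1[\zz_1,\dots,\zz_d].
\end{equation}
For $A\subseteq\Omega$ we set
\[
\theta_j(A)=\frac{\abs{A\cap\sigma_j}}{\abs{\sigma_j}},\quad\Theta(A)=\sum_{j=1}^d\theta_j(A),\quad u_A=\sum_{j=1}^dS_A(\vv_j),\quad u_A^*=\sum_{j=1}^d\vv_j^*\circ S_A.
\]

\begin{lemma}\label{lem:DKK}
Suppose that there are $\gamma>1$ and $C$ such that $\Lambda_{j+1}\ge\gamma\Lambda_j$ for $j<d$, and
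\begin{equation}\label{eq:hyp}
\max\{\norm{u_A}_\Sym,\norm{u_A^*}_{\Sym^*}\}\le C(1+\Theta(A))^\alpha,\qquad A\subseteq\Omega.
\end{equation}
Then $\WB$ satisfies \ref{F2}, $\unc[\WB]\gtrsim d^\alpha$, and
\begin{equation}\label{eq:key}
\norm{S_A(f)}_\Sym+\norm{S_A(f)}_\WW\lesssim(1+\Theta(A))^\alpha\norm{f}_\WW,\qquad A\subseteq\Omega,\ f\in\WW.
\end{equation}
All constants depend only on $\gamma$, $C$ and $\ZB$.
\end{lemma}

\begin{proof}
Let $\norm{f}_\WW\le1$ and $b_j=\vv_j^*(f)$, so that $\abs{b_j}\lesssim1$. Write $\theta_j=\theta_j(A)$ and $\Theta=\Theta(A)$. First,
\[
\norm{S_A(f)}_\Sym\le\norm{Q(f)}_\Sym+\max_j\abs{b_j}\norm{u_A}_\Sym\lesssim(1+\Theta)^\alpha,
\]
and the same bound follows for $\norm{QS_A(f)}_\Sym$. Next, $\vv_j^*(S_A(f))=\vv_j^*(S_AQ(f))+\theta_jb_j$, and
\[
\sum_{j=1}^d\abs{\vv_j^*(S_AQ(f))}\le u_A^*(\abs{Q(f)})\lesssim(1+\Theta)^\alpha.
\]
Finally, $(\theta_j)_{j=1}^d$ is a convex combination of indicator functions of sets of cardinality at most $k=1+\lfloor\Theta\rfloor$. Hence $\lVert\sum_j\theta_jb_j\zz_j\rVert\le\unc_k[\ZB]\lesssim(1+\Theta)^\alpha$. This proves \eqref{eq:key}.

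If $g$ is supported in a single block, then $\norm{g}_\Sym\le\norm{g}_\WW\le3\norm{g}_\Sym$. So $\WB$ is semi-normalized, and its biorthogonal functionals are bounded by \eqref{eq:key}. If $B=\sigma_1\cup\dots\cup\sigma_j$, then $S_B$ commutes with $Q$, and $\norm{S_B}\lesssim1$ because $\ZB$ is a Schauder basis. Every initial segment of $\Omega$ is the union of such a set $B$, possibly empty, and a set $A$ with $\Theta(A)\le1$. So the basis constant of $\WB$ is under control. The block basis $(\vv_j)_{j=1}^d$ of $\WB$ is isometrically equivalent to $(\zz_j)_{j=1}^d$, whence $\unc[\WB]\ge\aunc_d[\ZB]\gtrsim d^\alpha$.

Now let $A\ne\emptyset$ be a greedy set of $f$, and put $\tau=\min_{i\in A}\abs{f(i)}$. If $\tau=0$ then $S_A(f)=f$. Otherwise, let $B$ be the union of the blocks with $\tau\Lambda_j\le1$. Since $\abs{f}\le\tau$ outside $A$,
\[
\norm{S_{B\setminus A}(f)}_\WW\le3\sum_{\tau\Lambda_j\le1}\tau\Lambda_j\lesssim1.
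\]
For every $j$ we have $\tau\Lambda_j\theta_j\le\vv_j^*(\abs{f})\le\norm{S_{\sigma_j}(f)}_\Sym\lesssim1$. Hence
\[
\Theta(A\setminus B)\lesssim\sum_{\tau\Lambda_j>1}\frac1{\tau\Lambda_j}\lesssim1,
\]
and $\norm{S_{A\setminus B}(f)}_\WW\lesssim1$ by \eqref{eq:key}. Since $S_A=S_B-S_{B\setminus A}+S_{A\setminus B}$, we conclude that $\norm{S_A(f)}_\WW\lesssim1$.
\end{proof}

Previous applications of the method keep the first block small. By letting it be large, we can postpone the appearance of conditionality to any prescribed scale.

\begin{proposition}\label{prop:AG}
If $1\le p<\infty$ and $\kappa$ satisfies \AG, there is a democratic $p$-family adapted to $\kappa$.
\end{proposition}

\begin{proof}
Let $\alpha$ be the exponent in \AG, with $\alpha=1$ if $p=1$. We may enlarge it so that $\alpha\ge\max\{1/p,1-1/p\}$. Put $g(l)=\kappa_{2^l}^{1/\alpha}$ for $l\ge0$. There is $D\ge1$ such that
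\begin{equation}\label{eq:lip}
g(N)\le D\,(g(l)+N-l),\qquad0\le l\le N.
\end{equation}
Given $N\in\NN$, let $d=\lceil g(N)/(2D)\rceil$. Taking $l=0$ in \eqref{eq:lip} shows that $d\le N$. Let $\WB_N$ be the basis $\WB$ associated with
\[
\Sym=\ell_p(\Omega),\qquad\abs{\sigma_j}=2^{N-d+j},\quad1\le j\le d.
\]
We have $\abs{\Omega}<2^{N+1}$, and \ref{F1} follows from \eqref{eq:iso}. Moreover $\Lambda_{j+1}=2^{1/p}\Lambda_j$, $\norm{u_A}_\Sym=\Theta(A)^{1/p}$ and $\norm{u_A^*}_{\Sym^*}\le\Theta(A)^{1-1/p}$ for $A\ne\emptyset$. So Lemma~\ref{lem:DKK} applies, and gives \ref{F2} and $\unc[\WB_N]\gtrsim d^\alpha\approx\kappa_{2^N}$.

If $\abs{A}\le2^l$ then
\[
\Theta(A)\le\sum_{j=1}^d\min\{1,2^{l-N+d-j}\}\le1+\min\{d,(d-N+l)_+\}.
\]
If $l\ge N$ then $d\le1+g(l)$. If $l<N$ then $d-N+l\le1+g(l)$ by \eqref{eq:lip}. Thus $1+\Theta(A)\lesssim g(l)$, and \eqref{eq:key} yields $\unc_{2^l}[\WB_N]\lesssim\kappa_{2^l}$.

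It remains to check democracy. Let $\abs{A}=m\ge1$. Then
\[
\norm{\Ind_A}_\WW\le2m^{1/p}+\sum_{j=1}^d\abs{A\cap\sigma_j}\abs{\sigma_j}^{1/p-1}.
\]
The last sum equals $m$ if $p=1$. If $p>1$, it is at most
\[
\sum_{\abs{\sigma_j}\le m}\abs{\sigma_j}^{1/p}+m\sum_{\abs{\sigma_j}>m}\abs{\sigma_j}^{1/p-1}\lesssim m^{1/p}.
\]
For the converse, let $A'$ be the part of $A$ that lies in blocks with $\abs{\sigma_j}>m/4$. The other blocks have at most $m/2$ elements altogether, so $\abs{A'}\ge m/2$. Since $\Theta(A')\le4$, \eqref{eq:key} gives $(m/2)^{1/p}\le\norm{S_{A'}(\Ind_A)}_\Sym\lesssim\norm{\Ind_A}_\WW$.
\end{proof}

\subsection{Quasi-greedy bases for $1<p<2$ and $2<p<\infty$}
Lemma~\ref{lem:DKK} asks the norms $\Lambda_j$ of the blocks to grow geometrically, but puts no condition on their cardinalities. In Rosenthal's spaces the former can grow while the latter stay constant.

\begin{proposition}\label{prop:QG}
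If $p\in(1,2)\cup(2,\infty)$ and $\kappa$ satisfies \QG, there is a $p$-family adapted to $\kappa$.
\end{proposition}

\begin{proof}
We may assume that the exponent $\alpha$ in \QG{} is at least $1/2$. There is $D\ge1$ with $\kappa_{2^N}^{1/\alpha}\le DN$ for all $N$. Given $N$, put
\[
d=\big\lceil\kappa_{2^N}^{1/\alpha}/D\big\rceil\le N,\qquad M=\lceil2^N/d\,\rceil,
\]
and take $d$ blocks of cardinality $M$. Then $\abs{\Omega}\le2^{N+1}$ and $M^{1/d}\ge2d^{-1/d}\ge4/3$.

Let $s=\max\{p,p/(p-1)\}$ and $\delta=1/2-1/s>0$. Define $w=M^{\delta(j/d-1)}$ on $\sigma_j$, and let $\Sym_0$ be $\FF^\Omega$ with the norm $\max\{\norm{f}_s,\norm{wf}_2\}$. In $\Sym_0$ we have
\[
\Lambda_j=\norm{w\chi_{\sigma_j}}_2=M^{1/s+\delta j/d},
\]
so that $\Lambda_{j+1}\ge(4/3)^\delta\Lambda_j$. Moreover, identifying $u_A^*$ with its sequence of coefficients,
\begin{gather*}
\norm{u_A}_s\le\Theta(A)^{1/s},\qquad\norm{wu_A}_2=\Theta(A)^{1/2},\\
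\norm{u_A^*}_{\Sym_0^*}\le\norm{u_A^*/w}_2=\Theta(A)^{1/2}.
\end{gather*}
Thus $\Sym_0$ satisfies the hypotheses of Lemma~\ref{lem:DKK}. Passing to the dual lattice replaces $\Lambda_j$ by $M/\Lambda_j$ and interchanges $u_A$ and $u_A^*$. So $\Sym_0^*$ also satisfies them, once the order of the blocks is reversed.

Let $\WB_N$ be the basis associated with $\Sym=\Sym_0$ if $p>2$, and with $\Sym=\Sym_0^*$ if $p<2$. By Theorem~\ref{thm:compl} and duality, $\Sym\unlhd_C\ell_p^{3^{\abs{\Omega}}}$, so \ref{F1} follows from \eqref{eq:iso}. Lemma~\ref{lem:DKK} gives \ref{F2} and $\unc[\WB_N]\gtrsim d^\alpha\approx\kappa_{2^N}$. If $\abs{A}\le2^l$ then $\Theta(A)\le d\min\{1,2^{l-N}\}$. By \eqref{eq:key} and \QG,
\[
\unc_{2^l}[\WB_N]\lesssim1+\kappa_{2^N}\min\{1,2^{\alpha(l-N)}\}\lesssim\kappa_{2^l}.\qedhere
\]
\end{proof}

\subsection{The classification}
We can now put the pieces together. In the three theorems below, $\kappa$ is an arbitrary non-decreasing sequence of positive numbers.

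\begin{theorem}\label{thm:main}
Let $0<p<\infty$, and let $\LL$ be $\Ts^{(p)}$ or $\ell_p$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,widest=iii]
\item $\LL$ has an almost greedy basis with $\unc_m\approx\kappa_m$.
\item $\LL$ has an almost greedy Schauder basis with $\aunc_m\approx\unc_m\approx\kappa_m$.
\item $\kappa$ satisfies \AG.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Propositions~\ref{prop:nec<1} and \ref{prop:nec>1}. Assume (iii). Propositions~\ref{prop:tree} and \ref{prop:AG} provide a democratic $p$-family adapted to $\kappa$. By Proposition~\ref{prop:sum}, for every $\nu$ the sequence $\XB_\nu$ is an almost greedy Schauder basis of a space isomorphic to $\LL$. If $2^{N+3}\le m<2^{N+4}$, then \eqref{eq:adapted} gives
\[
\kappa_m\lesssim\kappa_{2^N}\lesssim\unc[\WB_N]\le\aunc_m[\XB_\nu]\le\unc_m[\XB_\nu]\lesssim\kappa_{2^{N+4}}\lesssim\kappa_m.\qedhere
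\]
\end{proof}

\begin{theorem}\label{thm:QG}
Let $0<p<\infty$, and let $\LL$ be $\Ts^{(p)}$ or $\ell_p$. Then $\LL$ has a quasi-greedy basis with $\unc_m\approx\kappa_m$ if and only if
\begin{itemize}[leftmargin=*]
\item $p\in(0,1]\cup\{2\}$ and $\kappa$ satisfies \AG, or
\item $p\in(1,2)\cup(2,\infty)$ and $\kappa$ satisfies \QG.
\end{itemize}
In that case we can choose a Schauder basis which also satisfies $\aunc_m\approx\kappa_m$.
\end{theorem}

\begin{proof}
For the first range, combine Theorems~\ref{thm:dem} and \ref{thm:main}. For the second, necessity is in Proposition~\ref{prop:nec>1}, and sufficiency follows from Proposition~\ref{prop:QG} exactly as in the previous proof.
\end{proof}

\begin{theorem}\label{thm:count}
Let $0<p<\infty$, and suppose that $\Ts^{(p)}$ has an almost greedy (respectively, quasi-greedy) basis with $\unc_m\approx\kappa_m$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,widest=ii]
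\item If $\kappa$ is bounded and $p\in(0,1]\cup\{2\}$, this basis is unique up to equivalence and permutation.
\item In all other cases $\Ts^{(p)}$ has a continuum of pairwise incomparable almost greedy (respectively, quasi-greedy) Schauder bases with $\aunc_m\approx\unc_m\approx\kappa_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is the uniqueness of unconditional basis \cite{BCLT,CK,AL}. If $\kappa$ is unbounded, the adapted families used in the two previous proofs satisfy $\lim_N\unc[\WB_N]=\infty$, and Proposition~\ref{prop:many} applies.

The remaining case, $\kappa$ bounded and $p\in(1,2)\cup(2,\infty)$, is essentially \cite[Theorem 4.11]{AA}. It also follows from Proposition~\ref{prop:many}. Let $\WB_N$ consist of the first $2^N$ normalized Haar functions in $L_p$, which span $\ell_p^{2^N}$ isometrically. They form a democratic $p$-family \cite{Tem} with $\sup_N\unc[\WB_N]<\infty$. The first $N$ Rademacher functions are disjointly supported relative to $\WB_N$, and their sum has norm equivalent to $N^{1/2}$. Choose $r>p$ with $2\notin[p,r]$. By Theorem~\ref{thm:T}\ref{T1}, a $K$-isomorphic embedding as in the definition of nontriviality forces $N^{1/r}\lesssim KN^{1/2}$ and $N^{1/2}\lesssim KN^{1/p}$. This bounds $N$, so the family is nontrivial.
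\end{proof}

We finish by comparing the conditions that we have found with each other and with the earlier examples.

\begin{corollary}
Let $\LL$ be $\Ts^{(p)}$ or $\ell_p$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,widest=iii]
\item If $p>1$, $0<\alpha<1$ and $\eta\colon[0,\infty)\to[1,\infty)$ is concave and non-decreasing, then $\LL$ has an almost greedy basis with $\unc_m\approx\eta^\alpha(\log m)$.
\item If $p<1$, every quasi-greedy basis of $\LL$ satisfies $\unc_m\approx\eta^{1/p}(\log m)$ for some concave non-decreasing function $\eta$.
\item If $p\ge1$, $\LL$ has an almost greedy basis with $\sup_m\unc_{m^2}/\unc_m=\infty$. No power of its conditionality parameters is equivalent to a concave function of $\log m$.
\item If $p\in(1,2)\cup(2,\infty)$, $\LL$ has a quasi-greedy basis whose conditionality parameters are not equivalent to those of any almost greedy basis of $\LL$.
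\end{enumerate}
\end{corollary}

\begin{proof}
In (i), $\eta$ is subadditive and $\eta(t)\lesssim1+t$, so \AG{} holds. In (ii), \AG{} shows that we can take $\eta(t)=\inf_{l\in\NN}\unc_{2^l}^p(1+t/l)$.

For the other two parts put $\lambda_j=2^{2^j}$, $j\in\NN$. The sequence
\[
g_m=\sup_j\max\big\{1,\min\{\lambda_j,\log_2m-\lambda_j\}\big\}
\]
satisfies $g_{mn}\le g_m+\log_2n$. If $m=2^{\lambda_j}$ and $j\ge2$, then $g_m=\lambda_j^{1/2}$ and $g_{m^2}=\lambda_j$. Applying Theorem~\ref{thm:main} to $(g_m)$ if $p=1$, and to $(g_m^{1/2})$ if $p>1$, gives (iii). In turn,
\[
\kappa_m=\sup_j\max\big\{1,\lambda_j\min\{1,m2^{-\lambda_j}\}\big\}^{1/2}
\]
satisfies \QG{} with $\alpha=1/2$. If $n=\lambda_j$ and $m=2^{\lambda_j}/\lambda_j$, then $\kappa_m\le n^{1/4}$ and $\kappa_{mn}\ge n^{1/2}$. So \AG{} fails, and (iv) follows from Theorems~\ref{thm:main} and \ref{thm:QG}.
\end{proof}

\end{document}
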